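\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Eqrec}{\mathsf{Eq.rec}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Accrec}{\mathsf{Acc.rec}}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\cast}{\mathsf{cast}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\PI}{\mathrm{Pi}}
\newcommand{\imax}{\mathrm{imax}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\tgt}{\mathrm{t}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\res}{{\downarrow}}

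\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\begin{document}

\title[Strengthening Fails for Proof-Irrelevant Inductive Predicates]
 {Failure of Strengthening in Impredicative Type Theory with
  Proof-Irrelevant Inductive Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In the type theory of Lean, a hypothesis can be indispensable for a
  judgement in which it does not occur.  With a single inductive
  predicate and no axioms, we obtain a proposition that has no proof,
  although a closed term proves it under an unused hypothesis.
  This refutes Carneiro's strengthening conjecture \cite{lean4lean}.
  The counterexample disappears when propositional equality is declared.
  A second one, derived from Klop's counterexample to confluence,
  survives equality but needs a recursive definition.
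\end{abstract}

\maketitle

\section*{Introduction}

A type theory enjoys \emph{strengthening} if the rule
\[
  \frac{\Gamma,\, x:B \vdash t \equiv t' : A}{\Gamma \vdash t \equiv t' : A}
  \qquad (x \text{ not free in } t, t', A)
\]
is admissible.  Strengthening holds for pure type systems
\cite{jutting}, and for typed conversion it is usually read off a
complete algorithm \cite{harperPfenning}.  That route is closed for
Lean, whose universe $\Prop$ is impredicative and proof-irrelevant,
and whose proofs may be eliminated into types.  Abel and Coquand
\cite{abelCoquand} showed that this combination breaks normalization,
and Carneiro \cite{carneiroThesis} showed that Lean's conversion is
undecidable.  In the course of verifying a type checker for Lean,
Carneiro conjectured that strengthening holds all the same
\cite[Conjecture 2.10 and Corollary 2.11]{lean4lean}.

We refute the conjecture.  Irrelevance makes a proof of a
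one-constructor predicate equal to a constructor application as soon
as \emph{some} arguments for the constructor exist.  Whether they exist
depends on the whole context.

\begin{Thm}\label{thm:one}
  There is an environment, consisting of one inductive declaration and
  no axioms, with a closed proposition $S$ and closed well-typed terms
  $t$, $t'$, $\sigma$ such that:
  \begin{enumerate}
  \item $t$ and $t'$ have the same type and are definitionally equal in
    the context $s : S$, but not in the empty context;
  \item $s : S \vdash \sigma : S$, but no term has type $S$ in the
    empty context.
  \end{enumerate}
\end{Thm}

So the rule displayed above is not even conservative: it would prove a
new proposition.  The environment of Theorem~\ref{thm:one} does not
declare equality, and one may hope that declaring it repairs the
conjecture.  However, the computation rule of equality is itself a
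source of failure.

\begin{Thm}\label{thm:two}
  Strengthening fails in a consistent environment consisting of Lean's
  equality $\Eq$, its accessibility predicate $\Acc$, and one recursive
  definition.  It still fails after adding the axioms of propositional
  and function extensionality.
\end{Thm}

The recursive definition is not well-founded, so Lean would admit it
only as \texttt{unsafe}.  We do \emph{not} settle the conjecture for
safe environments that contain $\Eq$, such as the standard library.
Proposition~\ref{pro:wf} shows an obstacle: the well-founded variant of
the second counterexample is derivable without the extra hypothesis.
Our results concern the abstract typing judgement of Lean rather than
its implementation, and they do not affect consistency.

The underivability claims are proved by models.  As usual for Lean, we
work in ZFC with inaccessible cardinals $\kappa_1 < \kappa_2 < \cdots$.

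\section*{Counterexample to Strengthening}

We recall the theory from \cite[Figure 1]{lean4lean}.  The sorts are
$\U_0 = \Prop$, $\U_1 = \Type$, $\U_2, \dots$.  Level variables play no
role, since they can be instantiated throughout a derivation.  Let
$\imax(i,0) = 0$ and $\imax(i,j) = \max(i,j)$ for $j > 0$.  An
\emph{environment} lists constants with their closed types, and typed
equations between closed terms.  There is one judgement
$\Gamma \vdash t \equiv t' : A$, and $\Gamma \vdash t : A$ abbreviates
$\Gamma \vdash t \equiv t : A$.  The judgement is symmetric and
transitive.  It contains the declarations of $\Gamma$, the constants and
equations of the environment, and $\U_n : \U_{n+1}$.  The other rules
are as follows, leaving $\Gamma$ implicit.
\begin{gather*}
  \frac{A \equiv A' : \U_i \qquad x:A \vdash B \equiv B' : \U_j}
       {\Pi x{:}A.\,B \equiv \Pi x{:}A'.\,B' : \U_{\imax(i,j)}}
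  \qquad
  \frac{A \equiv A' : \U_i \qquad x:A \vdash b \equiv b' : B}
       {\lambda x{:}A.\,b \equiv \lambda x{:}A'.\,b' : \Pi x{:}A.\,B}\;\dagger
  \\[1ex]
  \frac{f \equiv f' : \Pi x{:}A.\,B \qquad a \equiv a' : A}
       {f\,a \equiv f'\,a' : B[a/x]}\;\dagger
  \qquad
  \frac{x:A \vdash b : B \qquad a : A}
       {(\lambda x{:}A.\,b)\,a \equiv b[a/x] : B[a/x]}\;\dagger
  \\[1ex]
  \frac{f : \Pi x{:}A.\,B}{\lambda x{:}A.\,f\,x \equiv f : \Pi x{:}A.\,B}\;\dagger
  \qquad
  \frac{P : \Prop \quad h : P \quad h' : P}{h \equiv h' : P}
  \qquad
  \frac{A \equiv B : \U_i \quad t \equiv t' : A}{t \equiv t' : B}
\end{gather*}
We give the rules marked $\dagger$ the additional premises $A : \U_i$
and $x : A \vdash B : \U_j$.  Over well-formed contexts this does not
change the derivable judgements.  Indeed, weakening, substitution,
the fact that the components of a well-typed $\Pi$-type are types, and
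the fact that the type of a well-typed term is a type
\cite[2.1--2.5]{lean4lean} have the same proofs with the additional
premises.  These facts then supply the premises, by induction on the
original derivation.

The environment of Theorem~\ref{thm:one} consists of the declaration
\begin{verbatim}
  inductive I : (X : Type) -> X -> Prop
    | mk (q : Prop) (p : q) : I Prop q
\end{verbatim}
There is one constructor, its argument $p$ is a proof, and its other
argument $q$ is one of the indices.  Hence $\I$ meets Lean's criterion
for elimination into every sort \cite{carneiroThesis}.  For
\[
  \Theta \;=\;
  \bigl(\, M : \Pi X{:}\Type.\,\Pi x{:}X.\; \I\,X\,x \to \U_n,\quad
     m : \Pi q{:}\Prop.\,\Pi p{:}q.\; M\,\Prop\,q\,(\mk\,q\,p) \,\bigr)
\]
the recursor and its equation, the latter abstracted over its free
variables, are
\[
\begin{array}{l}
  \rec : \Pi\Theta.\;\Pi X{:}\Type.\,\Pi x{:}X.\,\Pi h{:}\I\,X\,x.\; M\,X\,x\,h \\
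  \rec\;M\;m\;\Prop\;q\;(\mk\,q\,p) \;\equiv\; m\;q\;p .
\end{array}
\]
We read off the proposition stored in a proof of $\I\,X\,x$, and prove
that it holds.
\[
\begin{array}{lcl@{\qquad}l}
  \out & = & \rec\;(\lambda X\,x\,h.\;\Prop)\;(\lambda q\,p.\;q)
    & : \Pi X\,x.\; \I\,X\,x \to \Prop \\
  \sigma & = & \rec\;\out\;(\lambda q\,p.\;p)\;\Prop
    & : \Pi q{:}\Prop.\,\Pi h{:}\I\,\Prop\,q.\; \out\,\Prop\,q\,h
\end{array}
\]
The second line is well typed because
$\out\,\Prop\,q\,(\mk\,q\,p) \equiv q$.  One would expect the stored
proposition to be the index.  Accordingly, let
\[
\begin{array}{lcl}
  S  & = & \Pi q{:}\Prop.\; \I\,\Prop\,q \to q \\
  t  & = & \lambda q{:}\Prop.\,\lambda h{:}\I\,\Prop\,q.\; \out\,\Prop\,q\,h \\
  t' & = & \lambda q{:}\Prop.\,\lambda h{:}\I\,\Prop\,q.\; q .
\end{array}
\]
Assume $s : S$.  Then $\mk\,q\,(s\,q\,h)$ is a second proof of
$\I\,\Prop\,q$, and irrelevance gives
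\[
  \out\,\Prop\,q\,h \;\equiv\; \out\,\Prop\,q\,(\mk\,q\,(s\,q\,h)) \;\equiv\; q .
\]
The variable $s$ occurs only in the middle term.  It follows that
$s : S \vdash t \equiv t'$, and by conversion that
$s : S \vdash \sigma : S$.  These are the positive halves of
Theorem~\ref{thm:one}.

For the negative halves we need a model in which $\I\,\Prop\,q$ holds
for a false $q$.  We use a groupoid model \cite{hofmannStreicher} in
which the two truth values can be exchanged by an automorphism of the
type $\Prop$.

\section*{Interpretation in Groupoids}

Applications carry no types in Lean, and uniqueness of types is itself
one of Carneiro's conjectures.  We therefore arrange the model so that
the value of a raw term is defined without reference to a derivation.
Two devices achieve this.  A natural transformation is represented by
the diagonals of its naturality squares, and functions are encoded
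following Aczel \cite{aczel,leeWerner}:
\[
  \lam(f) = \{(x,y) \mid x \in \mathrm{dom}\,f,\; y \in f(x)\},
  \qquad
  u \cdot x = \{y \mid (x,y) \in u\}.
\]
We have $\lam(f) \cdot x = f(x)$ for $x \in \mathrm{dom}\,f$.  If all
values of $f$ are $\emptyset$, then $\lam(f) = \emptyset$.

A \emph{groupoid} is a set of arrows with its partial composition.
Objects are identified with identity arrows, and $\src g$ and $\tgt g$
are the source and target of $g$.  An isomorphism of groupoids
$\varphi : H \to H'$ includes its domain and codomain, and $|\varphi|$
is the set of arrows of $H'$.  For any other set $u$ we put
$|u| = \emptyset$.

A \emph{family} $A$ over a groupoid $G$ assigns to each arrow $g$ an
isomorphism of groupoids $A(g) : A_{\src g} \to A_{\tgt g}$,
functorially.  The groupoid $G.A$ has the arrows $(g,q)$ with
$q \in |A(g)|$, composed by
\[
  (h,r)\,(g,q) \;=\; (hg,\; r \circ A(h)(q))
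\]
whenever the right-hand side is defined.  A \emph{section} of $A$ is a
map $a$ on the arrows of $G$ such that $g \mapsto (g,a(g))$ is a functor
$G \to G.A$.  That is, $a(g) \in |A(g)|$ and
$a(hg) = a(h) \circ A(h)(a(g))$.  Families and sections can be
precomposed with functors.

Let $B$ be a family over $H$.  A natural transformation
$\theta : f \to f'$ between sections of $B$ has components
$\theta_y : f(y) \to f'(y)$ in $B_y$ such that, for every arrow $q$
of $H$,
\[
  f'(q) \circ B(q)(\theta_{\src q}) \;=\; \theta_{\tgt q} \circ f(q).
\]
Call this common value $\theta(q)$.  The map $q \mapsto \theta(q)$
determines the components, since $\theta(y) = \theta_y$, and hence also
$f$ and $f'$.  We identify $\theta$ with $\lam(q \mapsto \theta(q))$.
This yields a groupoid $\Sec(B)$, in which the identity on $f$ is
$\lam(f)$.  By naturality of $\theta$ at $r$,
\begin{equation}\label{eq:inter}
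  (\theta' \circ \theta)(r \circ q) \;=\; \theta'(r) \circ B(r)(\theta(q)).
\end{equation}

Now let $A$ be a family over $G$ and $B$ a family over $G.A$.  For an
object $x$ of $G$, the map $B(x,-)$ is a family over $A_x$.  For
$g : x \to x'$ and $q \in |A(g)|$ there are two factorizations
\begin{equation}\label{eq:fact}
  (x',q)\,(g,\src q) \;=\; (g,q) \;=\; (g,\tgt q)\,(x, A(g)^{-1}q).
\end{equation}
Applying $B$ shows that $A(g)$ and the maps $B(g,y)$, for objects $y$ of
$A_{x'}$, form an isomorphism from the family $B(x,-)$ to the family
$B(x',-)$.  It induces an isomorphism
\[
  \Pi(g) : \Sec(B(x,-)) \to \Sec(B(x',-)),
  \qquad
  (\Pi(g)\theta)(q) = B(g,\tgt q)\bigl(\theta(A(g)^{-1}q)\bigr).
\]
Since $(h,y)\,(g,A(h)^{-1}y) = (hg,y)$, this defines a family $\Pi$ over
$G$.  By \eqref{eq:fact}, the families $B(x,-)$ and $B(x',-)$ can be
recovered from $A(g)$ and $B(g,-)$.  So there is one operation $\PI$,
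independent of $G$, $A$ and $B$, with
\[
  \Pi(g) = \PI\bigl(A(g),\, B(g,-)\bigr).
\]
On arguments not of this form we let $\PI$ return $\emptyset$.

\begin{Lem}\label{lem:curry}
  The maps $b \mapsto (g \mapsto \lam\,b(g,-))$ and
  $f \mapsto ((g,q) \mapsto f(g) \cdot q)$ are inverse bijections between
  the sections of $B$ and the sections of $\Pi$.
\end{Lem}
\begin{proof}
  Suppose that $\theta' \circ \Pi(h)\theta$ and $r \circ A(h)q$ are
  defined.  By \eqref{eq:inter} and the first factorization in
  \eqref{eq:fact},
  \begin{equation}\label{eq:key}
    (\theta' \circ \Pi(h)\theta)(r \circ A(h)q)
    \;=\; \theta'(r) \circ B(h,r)(\theta(q)).
  \end{equation}
  If $f$ is a section of $\Pi$, take $\theta = f(g)$ and
  $\theta' = f(h)$.  Then \eqref{eq:key} says that
  $(g,q) \mapsto f(g) \cdot q$ is a section of $B$.

  Conversely, let $b$ be a section of $B$.  Each $b(x,-)$ is a section of
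  $B(x,-)$.  Applying $b$ to both factorizations in \eqref{eq:fact} gives
  \[
    b(x',q) \circ B(x',q)(b(g,\src q)) \;=\; b(g,q) \;=\;
    b(g,\tgt q) \circ (\Pi(g)\,b(x,-))(q).
  \]
  Thus $b(g,-)$ is a natural transformation from $\Pi(g)\,b(x,-)$ to
  $b(x',-)$.  In particular $b(h,-) \circ \Pi(h)\,b(g,-)$ is defined
  whenever $hg$ is.  By \eqref{eq:key} it agrees with $b(hg,-)$ on all
  arrows $r \circ A(h)q$, and every arrow has this form.

  The two maps are inverse because $\lam(f) \cdot q = f(q)$ and every
  element of $|\Pi(g)|$ is $\lam$ of a function on $|A(g)|$.
\end{proof}

Let $\bot$ be the identity isomorphism of the empty groupoid, and $\top$
that of the groupoid whose only arrow is $\emptyset$.  Let $\UU_0$ be the
discrete groupoid $\{\bot,\top\}$.  For $n > 0$ we consider two choices
of the groupoid $\UU_n$.
\begin{description}
\item[Groupoid model] The arrows of $\UU_n$ are all isomorphisms between
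  groupoids in $V_{\kappa_n}$.
\item[Setoid model] The arrows of $\UU_n$ are the identity isomorphisms
  of the \emph{thin} groupoids in $V_{\kappa_n}$, those with at most one
  arrow from any object to any other, or to itself.
\end{description}
In both cases $\id_{\UU_n} \in \UU_{n+1}$, and a section of the constant
family $\id_{\UU_n}$ is the same as a family with values in $\UU_n$.

If $A$ has values in $\UU_i$ and $B$ in $\UU_j$, then $\Pi$ has values in
$\UU_{\imax(i,j)}$.  For $j = 0$, the only possible arrow of
$\Sec(B(x,-))$ is $\emptyset$, so $\Pi(g)$ is $\bot$ or $\top$.  For
$j > 0$, the size bound holds by inaccessibility.  In the setoid model,
moreover, $\Sec(B(x,-))$ is thin because the fibres of $B$ are, and
$\Pi(g)$ is an identity because $A(g)$ and all $B(g,q)$ are.

Fix a set $\sem{c}$ for each constant $c$.  Given a tuple $\gamma$ of
values for its free variables, a raw term has the following value.
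\[
\begin{array}{l}
  \sem{x}\gamma = \gamma(x) \qquad
  \sem{c}\gamma = \sem{c} \qquad
  \sem{\U_n}\gamma = \id_{\UU_n} \qquad
  \sem{f\,a}\gamma = \sem{f}\gamma \cdot \sem{a}\gamma \\[.5ex]
  \sem{\lambda x{:}A.\,b}\gamma
    = \lam\bigl(q \in |\sem{A}\gamma| \mapsto \sem{b}(\gamma,q)\bigr) \\[.5ex]
  \sem{\Pi x{:}A.\,B}\gamma
    = \PI\bigl(\sem{A}\gamma,\; q \in |\sem{A}\gamma| \mapsto \sem{B}(\gamma,q)\bigr)
\end{array}
\]
By induction on raw terms, the value depends only on the variables that
occur, and $\sem{b[a/x]}\gamma = \sem{b}(\gamma,\sem{a}\gamma)$.  The
empty context denotes a groupoid with one arrow.  We put
$\sem{\Gamma,x:A} = \sem{\Gamma}.\sem{A}$ if $\sem{A}$ is a family over
$\sem{\Gamma}$, and leave it undefined otherwise.

Call the choice of the $\sem{c}$ \emph{admissible} if two conditions
hold.  Each constant denotes an object of the groupoid given by its
type.  The two sides of each equation of the environment denote the same
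object of the groupoid given by their type.

\begin{Lem}\label{lem:sound}
  Let the choice be admissible, in either model.  If
  $\Gamma \vdash t \equiv t' : A$ and $\sem{\Gamma}$ is defined, then
  $\sem{A}$ is a family over $\sem{\Gamma}$, and $\sem{t}$ and $\sem{t'}$
  restrict to the same section of it.
\end{Lem}
\begin{proof}
  We use induction on the derivation.  The map $(g,q) \mapsto q$ is a
  section by the definition of $G.A$; precomposing with projections
  covers all variables.  Constants and equations are covered by
  admissibility.  Sorts and $\Pi$-formation are covered by the closure
  properties of the $\UU_n$.

  In the rules marked $\dagger$, the additional premises make $\sem{A}$
  and $\sem{B}$ families, so Lemma~\ref{lem:curry} applies.  It gives
  abstraction and $\eta$ directly.  It gives application and $\beta$
  after precomposition with the functor
  $\gamma \mapsto (\gamma,\sem{a}\gamma)$.  Irrelevance holds because
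  $|\bot|$ and $|\top|$ are subsets of $\{\emptyset\}$.  Symmetry,
  transitivity and conversion are immediate.
\end{proof}

In particular, every well-formed context denotes a groupoid.  By
Lemma~\ref{lem:curry}, a constant of type $\Pi\Delta.\,B$ is interpreted
by giving a section of $\sem{B}$ over $\sem{\Delta}$.  We do so for one
constant after the other, using Lemma~\ref{lem:sound} for the part of
the environment already treated.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
  We work in the groupoid model.  An object of
  $\sem{X : \Type,\, x : X}$ is a groupoid $X$ with an object $x$.  An
  arrow $(X,x) \to (X',x')$ is an isomorphism $\varphi : X \to X'$ with an
  arrow $\varphi(x) \to x'$.  Interpret $\I$ by $\top$ where $X$ is
  isomorphic to $\UU_0$, and by $\bot$ elsewhere.  This is constant on
  connected components, so it is a family with values in $\UU_0$.

  Let $K = \sem{X : \Type,\, x : X,\, h : \I\,X\,x}$, and let $o$ be its
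  object $(\id_{\UU_0},\top,\emptyset)$.  For each object $k$ of $K$ there
  is \emph{exactly one} arrow ${!}_k : o \to k$.  Indeed, the groupoid $X$
  in $k$ is discrete with two objects, so exactly one isomorphism
  $\UU_0 \to X$ sends $\top$ to $x$.

  The groupoid $\sem{q : \Prop,\, p : q}$ has the single arrow
  $(\top,\emptyset)$.  We let $\mk$ take the value $\emptyset$ there.

  For the recursor, note that
  $\sem{\Theta,X,x,h} = \sem{\Theta} \times K$, since the types of $X$,
  $x$ and $h$ do not mention $\Theta$.  Let $N$ be the family
  $\sem{M\,X\,x\,h}$ over this product.  The term $m\,q\,p$ gives a
  section $\mu(\theta) = \theta(m) \cdot \top \cdot \emptyset$ of
  $N(-,o)$ over $\sem{\Theta}$.  For an arrow $(\theta,k)$ define
  \[
    \rho(\theta,k) \;=\; N(\tgt\theta,\, {!}_{\tgt k})\bigl(\mu(\theta)\bigr).
  \]
  For composable arrows we have $k' \circ {!}_{\tgt k} = {!}_{\tgt k'}$ by
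  uniqueness, and therefore
  \begin{align*}
    \rho(\theta'\theta,\, k'k)
    &= N(\tgt\theta',{!}_{\tgt k'})\bigl(\mu(\theta') \circ N(\theta',o)(\mu(\theta))\bigr) \\
    &= \rho(\theta',k') \circ N(\theta',{!}_{\tgt k'})(\mu(\theta))
     \;=\; \rho(\theta',k') \circ N(\theta',k')(\rho(\theta,k)).
  \end{align*}
  So $\rho$ is a section of $N$, and we use it to interpret $\rec$.  As
  ${!}_o$ is an identity, $\rho(\theta,o) = \mu(\theta)$, which is the
  equation of the recursor.  The interpretation is admissible.

  Now consider $\gamma = (\bot,\emptyset)$.  It is an object of
  $\sem{q : \Prop,\, h : \I\,\Prop\,q}$, because the value of $\I$ does not
  depend on its second index.  For the arguments of $\rec$ in $\out$, the
  family $N$ is constant and $\mu$ has the value $\top$.  Hence
  \[
    \sem{\out\,\Prop\,q\,h}\gamma = \top,
    \qquad\qquad
    \sem{q}\gamma = \bot .
  \]
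  Thus $\sem{t} \neq \sem{t'}$, and by Lemma~\ref{lem:sound} these terms
  are not equal in the empty context, at any type.  Likewise, a closed
  proof of $S$ would give an element of $|\sem{q}\gamma| = \emptyset$.
\end{proof}

\section*{A Counterexample Using Propositional Equality}

Lean's equality $\Eq$, written $a = b$, is a proposition with constructor
$\refl$.  For $a, b : \alpha$, a motive $M : \Pi b.\; a = b \to \U_n$, a
term $m : M\,a\,\refl$ and $h : a = b$, its eliminator is
\[
  \Eqrec\;\alpha\;a\;M\;m\;b\;h \;:\; M\,b\,h,
  \qquad\qquad
  \Eqrec\;\alpha\;a\;M\;m\;a\;\refl \;\equiv\; m .
\]
By irrelevance, the equation holds for any proof of $a = a$.  This is
Werner's rule \cite{werner}, the one responsible for the divergence in
\cite{abelCoquand}.

Once $\Eq$ is declared, $S$ becomes provable.  Let
$\cast\,k : X \to \Prop$ be the coercion along $k : X = \Prop$.  Apply
$\rec$ with the motive $\lambda X\,x\,h.\; \Pi k{:}X = \Prop.\; \cast\,k\,x$.
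The minor premise $\lambda q\,p\,k.\;p$ is well typed by Werner's rule,
and instantiating $k$ with $\refl$ yields $S$.  So declaring equality
makes $t$ and $t'$ definitionally equal, although neither mentions it.

For a counterexample that survives $\Eq$, we exploit that Werner's rule
is not left-linear.  We also need the accessibility predicate $\Acc\,r$
of a relation $r$ on $\alpha$:
\[
\begin{array}{l}
  \intro : \Pi a.\; (\Pi b.\; r\,b\,a \to \Acc\,r\,b) \to \Acc\,r\,a \\
  \Accrec\;M\;F\;a\;(\intro\,a\,g) \;\equiv\;
    F\;a\;g\;(\lambda b\,p.\; \Accrec\;M\;F\;b\;(g\,b\,p)).
\end{array}
\]
Given $w : \Pi a.\; \Acc\,r\,a$, irrelevance gives
$w\,a \equiv \intro\,a\,(\lambda b\,p.\; w\,b)$.  Hence well-founded
recursion unfolds on arbitrary arguments \cite{carneiroThesis}: for
$F : \Pi a.\; (\Pi b.\; r\,b\,a \to M\,b) \to M\,a$ there is a term
$\fix_w\,F$ with
\begin{equation}\label{eq:fix}
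  \fix_w\,F\,a \;\equiv\; F\;a\;(\lambda b\,p.\; \fix_w\,F\,b).
\end{equation}

In the context
$\Gamma = (X : \Type,\; e : X,\; u : \Pi a\,b{:}X.\; a = b)$ define
\[
  D\;a\;b \;=\; \Eqrec\;X\;a\;(\lambda b\,h.\;X)\;e\;b\;(u\,a\,b),
  \qquad\text{so that}\qquad
  D\;a\;a \;\equiv\; e .
\]
The environment of Theorem~\ref{thm:two} consists of $\Eq$, $\Acc$, and a
constant $C : \Pi\Gamma.\; X \to X$ with the following equation, in which
we suppress the arguments $X$, $e$, $u$:
\[
  C\;y \;\equiv\; D\;y\;(C\;y).
\]

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Let $r = \lambda a\,b{:}X.\; e = e$, and extend $\Gamma$ by
  $w : \Pi a{:}X.\; \Acc\,r\,a$.  By \eqref{eq:fix}, the term
  $Y = \fix_w\,(\lambda a\,f.\; C\,(f\,e\,\refl))\;e$ satisfies
  $Y \equiv C\,Y$.  As in Klop's counterexample to confluence
  \cite{klop}, we get
  \[
    Y \;\equiv\; C\,Y \;\equiv\; D\;Y\;(C\,Y) \;\equiv\; D\;Y\;Y \;\equiv\; e,
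    \qquad\text{hence}\qquad
    C\,e \;\equiv\; C\,Y \;\equiv\; e .
  \]
  Neither $C\,e$ nor $e$ mentions $w$.  We show that
  $\Gamma \vdash C\,e \equiv e$ is not derivable.

  We work in the setoid model, and write $x \sim x'$ for isomorphic
  objects.  All contexts and types denote thin groupoids, and $\sim$ is
  equality on each $\UU_n$.  So a family is constant on $\sim$-classes,
  and a section is the same as a map on objects that preserves $\sim$.
  Two functions are related iff they are related pointwise.  Let
  $\mathbb{X}$ be a thin groupoid in $V_{\kappa_1}$ with exactly two
  objects, which are isomorphic.

  Interpret $a = b$ by $\top$ if $a \sim b$ and by $\bot$ otherwise, and
  $\refl$ by $\emptyset$.  If $a \sim b$, then $M\,a\,\refl$ and $M\,b\,h$
  are the same groupoid.  So we may define, on objects,
  \[
    \Eqrec\;\alpha\;a\;M\;m\;b\;h \;=\;
    \begin{cases}
      b & \text{if $\alpha$ and $M\,b\,h$ are both $\mathbb{X}$, and $a \neq b$,} \\
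      m & \text{otherwise.}
    \end{cases}
  \]
  The result is always related to $m$, so this map preserves $\sim$.  It
  returns $m$ for $a = b$, as the equation of $\Eqrec$ demands.

  Interpret $\Acc\,r\,a$ by $\top$ if the object $a$ is accessible for the
  relation denoted by $r$, and by $\bot$ otherwise.  Related objects have
  the same predecessors.  So accessibility and rank are invariant under
  $\sim$, and $\intro$ can be interpreted by $\emptyset$.  The parameters
  $\alpha$, $r$ and $M$ of $\Accrec$ are related only to themselves.  Fix
  them, and define by recursion on the rank of $a$
  \[
    \rho_F(a) \;=\; F\;a\;\emptyset\;\bigl((b,p) \mapsto \rho_F(b)\bigr).
  \]
  We show simultaneously that $F \sim F'$ and $a \sim a'$ imply
  $\rho_F(a) \sim \rho_{F'}(a')$.  By the induction hypothesis, the last
  argument preserves $\sim$, so it is an object of the required function
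  type.  For the same reason, the last arguments for $F$ and for $F'$ are
  related, which gives the claim.  Thus $\rho$ interprets $\Accrec$, and
  it satisfies the equation by definition.

  Finally, let $C\,y$ be the object other than $y$ if $X$ is $\mathbb{X}$,
  and let it be $e$ otherwise.  This preserves $\sim$, since by $u$ all
  objects of $X$ are related.  If $X$ is $\mathbb{X}$, then
  $y \neq C\,y$, so $D\,y\,(C\,y) = C\,y$.  Otherwise both sides are $e$.
  The interpretation is therefore admissible.

  Taking $\mathbb{X}$ for $X$ gives an object of $\sem{\Gamma}$ at which
  $C\,e \neq e$.  By Lemma~\ref{lem:sound}, the equation is not derivable
  in $\Gamma$.  The environment is consistent, as $\Pi q{:}\Prop.\,q$
  denotes $\bot$.  Both extensionality axioms denote $\top$, because
  $\UU_0$ has just two objects and functions are related pointwise.
\end{proof}

\section*{The Well-Founded Variant}

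It is tempting to replace the unsafe constant by a well-founded
recursion that descends under a binder.  Consider a context that declares
a type $\alpha$, a transitive relation $r$ on it,
$w : \Pi a.\; \Acc\,r\,a$, a type $X$, and $e : X$.  Let
$L\,a = \Pi b.\; r\,b\,a \to X$, and assume further that
$u : \Pi a.\,\Pi y\,z{:}L\,a.\; y = z$.  This context is consistent: take
$\alpha$ and $X$ to be singletons and $r$ to be empty.  As before, we
obtain $D_a : L\,a \to L\,a \to X$ with $D_a\,y\,y \equiv e$.

For $f : \alpha \to X$, write $f\res a$ for $\lambda b\,p.\; f\,b : L\,a$.
By \eqref{eq:fix} there is now a safe term $C : \alpha \to X$ with
\begin{equation}\label{eq:tower}
  C\,a \;\equiv\; D_a\;(\lambda b\,p.\;e)\;(C\res a)
\end{equation}
for a variable $a$.  A procedure that compares $C\,a$ with $e$, and checks
the endpoints of a cast before contracting it, meets the same problem
again one binder deeper.  Nevertheless the equation is derivable.

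\begin{Pro}\label{pro:wf}
  In this context, every term $C$ satisfying \eqref{eq:tower} satisfies
  $C\,a \equiv e$.
\end{Pro}
\begin{proof}
  Given $y : L\,a$ and a proof of $r\,b\,a$, transitivity provides a
  restriction $y\res b : L\,b$.  By irrelevance it does not depend on the
  proof, and $(f\res a)\res b \equiv f\res b$.  Using \eqref{eq:fix},
  define in turn $V : \Pi a.\; L\,a \to L\,a \to X$ and
  $f, g : \alpha \to X$ such that
  \[
  \begin{array}{lcl}
    V\,a\;y\;z & \equiv &
      D_a\;\bigl(\lambda b\,p.\; D_b\;(\lambda c\,q.\; V\,c\;(y\res c)\;(z\res c))\;(z\res b)\bigr)\;y \\
    f\,a & \equiv & V\,a\;(C\res a)\;(f\res a) \\
    g\,b & \equiv & D_b\;(\lambda c\,q.\; V\,c\;(g\res c)\;(C\res c))\;(C\res b).
  \end{array}
  \]
  All recursive calls are on smaller arguments, by transitivity.  Unfold
  $V$ once and fold the definition of $f$, respectively $g$:
  \begin{align*}
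    f\,a &\;\equiv\; D_a\;\bigl(\lambda b\,p.\; D_b\;(f\res b)\;(f\res b)\bigr)\;(C\res a)
          \;\equiv\; D_a\;(\lambda b\,p.\;e)\;(C\res a) \;\equiv\; C\,a, \\
    V\,a\;(g\res a)\;(C\res a) &\;\equiv\; D_a\;(g\res a)\;(g\res a) \;\equiv\; e .
  \end{align*}
  By the second line and \eqref{eq:tower}, we also have
  $g\,b \equiv D_b\,(\lambda c\,q.\;e)\,(C\res b) \equiv C\,b$.  All these
  equations hold for variables, so $f \equiv C \equiv g$.  Hence
  \[
    C\,a \;\equiv\; f\,a \;\equiv\; V\,a\;(C\res a)\;(f\res a)
    \;\equiv\; V\,a\;(g\res a)\;(C\res a) \;\equiv\; e . \qedhere
  \]
\end{proof}

Thus definitional equality can carry out an induction, by passing
through auxiliary recursive functions that occur on neither side of the
equation.

\section*{Related Work and Conclusions}

Strengthening is well known to fail in extensional type theory
\cite{martinLoef}, where an equality hypothesis is reflected into
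conversion.  Lean has no such rule.  Our counterexamples use only
irrelevance and the computation rules of its eliminators.

The proposition $S$ is an instance of the injectivity of dependent pairs
in their second component.  This principle is a form of uniqueness of
identity proofs, which Hofmann and Streicher \cite{hofmannStreicher}
refuted with the groupoid model.  The model is theirs.  We have adapted
its presentation to unannotated terms, by means of Aczel's encoding
\cite{aczel}, which Lee and Werner \cite{leeWerner} used for the
set-theoretic model.  Setoid models go back to Hofmann \cite{hofmann}.
The derivation of $C\,e \equiv e$ is a typed form of Klop's argument
\cite{klop}, and Proposition~\ref{pro:wf} elaborates on the same idea.
That irrelevance lets $\Accrec$ unfold on any proof is the observation
behind Carneiro's undecidability theorem \cite{carneiroThesis}.

Other work since \cite{abelCoquand} has recovered good properties
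despite the loss of normalization.  Pujet and Tabareau
\cite{pujetTabareau} decide conversion for an impredicative
observational type theory, in which proofs are never evaluated.
Carneiro et al.\ \cite{inversion} prove injectivity of type constructors
for non-normalizing theories with $\eta$ and irrelevance, a step towards
the other conjectures of \cite{lean4lean}.  Strengthening, in contrast,
cannot be proved for all environments.  A verification of the Lean kernel
has to avoid it, restrict the environments, or change the judgement.

We leave the following questions open.
\begin{enumerate}
\item Does strengthening hold in safe environments that contain $\Eq$?
  Theorem~\ref{thm:one} shows that a proof must use $\Eq$.
  Theorem~\ref{thm:two} shows that it must also use that definitions are
  well-founded.
\item Is strengthening, taken as an additional rule, sound for the
  set-theoretic model of Lean?  By Theorem~\ref{thm:one} it is unsound
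  for the groupoid model.
\item Which equations between infinite towers of casts are derivable?
  Proposition~\ref{pro:wf} treats one uniform tower.
\end{enumerate}

\end{document}
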